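\documentclass[10pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ms}{\mathbb{M}^n_{\rm sym}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\dH}{\,d\mathcal{H}^{n-1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Signorini problem in dynamic perfect plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of global solutions for an elastic--perfectly plastic body hitting a rigid obstacle, with inertia, without viscosity or hardening, and for arbitrary admissible data of finite energy. The solutions satisfy the flow rule, an exact energy balance, and the Signorini conditions in the relaxed form which allows for plastic crushing of the boundary. They are strong limits of viscous penalized approximations. The elasticity set is assumed to be compact and to satisfy one geometric condition. This covers the von Mises and Tresca criteria in plane stress, the Rankine criterion in every dimension, and a range of ellipsoidal criteria for foams. The main point is to rule out oscillations of the normal displacement on the boundary.
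\end{abstract}

\maketitle

\section{Introduction}

When a metal part strikes a stiff wall, elastic waves run through it, some of its kinetic energy is spent in permanent deformation, and it may bounce off. The simplest continuum description of such an impact combines the Prandtl--Reuss model of perfect plasticity with Signorini's conditions of frictionless unilateral contact \cite{DL,Tem}.

The body occupies a bounded open set $\Om\subset\R^n$, $n\ge2$. Its displacement $u$, elastic strain $e$, plastic strain $p$ and stress $\sigma$ are related by
\begin{equation}\label{eq:bulk}
\ddot u-\Div\sigma=f,\qquad Eu=e+p,\qquad \sigma=\A e\in\K,\qquad H(\dot p)=\sigma:\dot p .
\end{equation}
Here $Eu$ is the symmetric gradient, $f$ is a body force, $\A$ is Hooke's tensor, $\K$ is the convex \emph{elasticity set} and $H$ is the support function of $\K$. The last equation is the \emph{flow rule}. A part $\Gamma$ of the boundary faces a rigid obstacle, located at distance $b$ in the direction of the outer normal $\nu$, and the rest of the boundary is free. The \emph{Signorini conditions} for the contact pressure $q$ and the gap $g=b-u\cdot\nu$ read
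\begin{equation}\label{eq:sig}
\sigma\nu=-q\nu,\qquad q\ge0,\qquad g\ge0,\qquad qg=0\qquad\text{on }\Gamma .
\end{equation}

System \eqref{eq:bulk} is well understood under Dirichlet, Neumann and dissipative boundary conditions, and in several cases under mixed ones \cite{AL,BMo,BM,BC,BL}. All of these are monotone relations between the traction and the \emph{velocity}. This makes it possible to differentiate the system in time and to bound $\ddot u$ and $\dot\sigma$. Condition \eqref{eq:sig} involves the \emph{displacement}, and that estimate is lost.

The question of existence for dynamic problems with the condition \eqref{eq:sig} goes back to Duvaut and Lions \cite{DL}. In more than one space dimension, it was answered for the scalar wave equation by Lebeau and Schatzman in a half-space \cite{LS}, and by Kim in smooth bounded domains \cite{Kim}. For solids, the published results that we know of either require a viscous term in the stress, as in \cite{J,KS,EJK,PS} for viscoelastic bodies and in \cite{JS} for elastic-viscoplastic ones, or modify the contact law, for instance by including the velocity in it \cite{IK}. An elasto-plastic bar in contact with a deformable obstacle is treated in \cite{KP}. We refer to \cite{ADG} for a recent account of this lack of an existence theory. To our knowledge, no existence result was available for \eqref{eq:bulk}--\eqref{eq:sig} when $n\ge2$, whatever the yield criterion.

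Like every kinematic boundary condition in perfect plasticity, \eqref{eq:sig} has to be relaxed, because plastic strain may concentrate on the boundary \cite{Su,Tem,DMDSM}. Think of a bar with unit density, stiffness and yield stress which hits the wall at speed $V>1$. The compression wave lowers the speed by $1$ only, and the end of the bar is crushed at the rate $V-1$. In general, a jump $y-z\nu$ of the displacement across $\Gamma$, with $y\perp\nu$ and $z\ge0$, dissipates $H((y-z\nu)\odot\nu)$ per unit area. In the absence of friction $y$ is free, and the minimax theorem gives
\begin{equation}\label{eq:qstar}
\min_{y\perp\nu}H\big((y-z\nu)\odot\nu\big)=q_*z,\qquad\text{where }\ q_*:=\max\{q\ge0:\ -q\nu\in\K\nu\}.
\end{equation}
The \emph{crushing pressure} $q_*$ is the largest pressure compatible with the stress constraint, and is not an additional parameter. The relaxed conditions are \eqref{eq:sig} with
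\begin{equation}\label{eq:relaxed}
g=b-u\cdot\nu+z,\qquad z(0)=0,\qquad \dot z\ge0,\qquad (q_*-q)\dot z=0 .
\end{equation}
They reduce to the classical ones wherever the pressure stays below $q_*$.

Our main result, Theorem \ref{thm:main}, states that this problem has a global solution for all admissible data of finite energy, in any domain of class $C^2$, provided that $\K$ is compact and satisfies the geometric condition $(H_3)$ of Section \ref{sec:trace}. This condition asks that the lateral stress which is needed to sustain the pressure $q_*$ does not, on its own, bring the material to yield. In plane stress it holds for every isotropic, pressure-insensitive criterion which is symmetric in tension and compression, such as those of von Mises and Tresca. It also holds for the Rankine criterion in every dimension, and for the three-dimensional foam model of \cite{DF} with plastic Poisson ratio between $0$ and $0.39$. The solutions satisfy an energy \emph{equality}, so that impacts dissipate nothing besides plastic work.

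We start from an approximate problem with a viscosity $\eps$ and a boundary spring of stiffness $1/\eps$. The difficulty is to pass to the limit in the product $q_\eps g_\eps$. The displacements are only bounded in $BD(\Om)$, and the trace operator on this space is not weakly* continuous. Plastic flow in a layer of vanishing thickness could therefore leave a corrugated surface, whose peaks press on the obstacle while the mean gap is positive. We exclude this by showing that the limit pressure cannot supply the energy that such a layer would dissipate. There are three steps.

First, we bound from below the dissipation which concentrates on $\partial\Om$, by testing with stress fields made of columns normal to the boundary. Such fields are classical in limit analysis \cite{DC}. Their divergence does not involve the tangential derivatives of the load, so that they can follow arbitrarily fast oscillations of the trace. Next, we estimate the work of the pressure through \emph{forward} differences in time. These have a sign, since $q(t)(g(t+a)-g(t))\ge0$ under \eqref{eq:sig}. Finally, the energy inequality for the limit involves \emph{centered} differences. We show that both kinds of differences give the same work, because the bound on the stress forces the second differences of the normal trace to be of the order of the time step. This step is reminiscent of the comparison between forward and symmetric integrals in \cite{RV}. The flow rule then follows from two opposite energy inequalities, as in \cite{DMDSM,BMo,BC,BL}.

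We stress what is not proved. Unbounded elasticity sets, in particular the von Mises cylinder in plane strain or in dimension three, are not covered, and neither are the compact sets which violate $(H_3)$ (see however Remark \ref{rem:soft}). We make no claim about uniqueness.

Section \ref{sec:not} fixes the notation. In Section \ref{sec:trace} we discuss the hypotheses on $\K$ and prove two trace inequalities. Section \ref{sec:dyn} contains the approximate model, and the statement and proof of Theorem \ref{thm:main}.

\section{Notation and preliminaries}\label{sec:not}

\subsection{Linear algebra}
For $r\in\R$ we set $r^\pm:=\max\{\pm r,0\}$. The space $\Ms$ of symmetric $n\times n$ matrices carries the scalar product $\xi:\eta=\tr(\xi\eta)$. For $y,y'\in\R^n$, the matrix $y\odot y'$ is the symmetric part of $y\otimes y'$.

\subsection{Measures}
We write $\mathcal M(X;Y)$ for the bounded Radon measures on $X$ with values in a Euclidean space $Y$. If $H:Y\to[0,\infty)$ is convex and positively one-homogeneous, we set $H(m):=H(\frac{dm}{d|m|})|m|$. We will use the subadditivity of $m\mapsto H(m)$, Jensen's inequality, and Reshetnyak's lower semicontinuity theorem \cite[Section 2.6]{AFP}.

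\subsection{Functional spaces}
The space $BD(\Om)$ consists of all $w\in L^1(\Om;\R^n)$ with $Ew\in\mathcal M(\Om;\Ms)$. If $\Om$ is bounded and Lipschitz, it embeds compactly into $L^1(\Om;\R^n)$, its elements have a trace in $L^1(\partial\Om;\R^n)$, and
\begin{equation}\label{eq:green}
\int_{\partial\Om}S\nu\cdot w\dH=\int_\Om S:dEw+\int_\Om w\cdot\Div S\,dx\qquad\text{for all }S\in C^1(\overline\Om;\Ms),
\end{equation}
see \cite{Tem,Bab}. When $\sigma$ and $\Div\sigma$ are square integrable, $\sigma\nu$ denotes the usual normal trace in $H^{-1/2}(\partial\Om;\R^n)$. Target spaces are often omitted. For a function $w$ of time and $a>0$, we set
$$\delta_aw(s):=w(s+a)-w(s),\qquad \Delta_aw(s):=w(s+a)-2w(s)+w(s-a).$$

\subsection{Boundary layers}
Let $\Om$ be bounded and of class $C^2$, let $d:={\rm dist}(\cdot,\partial\Om)$ and $\Om_h:=\{x\in\Om:\ d(x)<h\}$. We fix $h_0\in(0,1)$ such that, on $\overline{\Om_{3h_0}}$, the function $d$ is of class $C^2$ and the projection $\Pi$ onto $\partial\Om$ is of class $C^1$. On this set $\nabla d=-\nu\circ\Pi$, and
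\begin{equation}\label{eq:layer}
\int_{\Om_h}|\phi\circ\Pi|\,dx\le Ch\|\phi\|_{L^1(\partial\Om)}\qquad\text{for }h\le3h_0 .
\end{equation}
We also fix $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$, and we put $\zeta_h:=\zeta(d/h)$.

\section{Normal traces and plastic dissipation}\label{sec:trace}

The results of this section do not involve time.

\medskip
\noindent $(H_1)$ {\bf The body.} The set $\Om\subset\R^n$, $n\ge2$, is bounded, open and of class $C^2$, and $\Gamma$ is a Borel subset of $\partial\Om$.

\medskip
\noindent $(H_2)$ {\bf The elasticity set.} The set $\K\subset\Ms$ is compact and convex, and $0$ is an interior point of $\K$. Its support function $H(\xi):=\max_{\sigma\in\K}\sigma:\xi$ thus satisfies $C^{-1}|\xi|\le H(\xi)\le C|\xi|$.

\medskip
We will need the following convexity inequality for the stress/strain duality of Kohn and Temam \cite{KT}. It is the pure Neumann case of \cite[Proposition 3.1]{BL}, applied with a test function equal to $1$ near $\overline\Om$.

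\begin{proposition}\label{prop:convex}
Assume $(H_1)$ and $(H_2)$. Let $w\in BD(\Om)\cap L^2(\Om)$ satisfy $Ew=\eta+m$, with $\eta\in L^2(\Om;\Ms)$ and $m\in\mathcal M(\Om;\Ms)$. Let $\sigma\in L^2(\Om;\Ms)$ be such that $\sigma\in\K$ a.e., $\Div\sigma\in L^2(\Om)$ and $\sigma\nu\in L^\infty(\partial\Om)$. Then
$$H(m)(\Om)\ge-\int_\Om\sigma:\eta\,dx-\int_\Om w\cdot\Div\sigma\,dx+\int_{\partial\Om}\sigma\nu\cdot w\dH .$$
\end{proposition}

\subsection{The crushing pressure}
For $x\in\partial\Om$, let $q_*(x)$ be given by \eqref{eq:qstar} with $\nu=\nu(x)$. This function is positive and continuous. Indeed, it is upper semicontinuous because $\K$ is compact. It is lower semicontinuous because, given $\sigma\in\K$ and $0<c<1$, we have $cR\sigma R^T\in\K$ for all rotations $R$ close to the identity.

\medskip
\noindent $(H_3)$ {\bf The lateral stress.} There exists $\tau\in C^1(\partial\Om;\Ms)$ such that, at every point of $\partial\Om$,
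$$\tau\nu=0,\qquad \tau\in{\rm int}\,\K,\qquad \tau-q_*\,\nu\otimes\nu\in\K .$$

\begin{proposition}\label{prop:examples}
Hypotheses $(H_2)$ and $(H_3)$ hold, for every $\Om$ as in $(H_1)$, in the following cases.
\begin{itemize}
\item[(i)] Plane stress: $n=2$ and $\K$ is the set of all $\sigma$ such that the deviatoric part of the $3\times3$ matrix $\left(\begin{smallmatrix}\sigma&0\\0&0\end{smallmatrix}\right)$ belongs to $K_D$. Here $K_D=-K_D$ is a compact convex neighborhood of $0$ in the space of trace free symmetric $3\times3$ matrices, invariant under conjugation by orthogonal matrices.
\item[(ii)] The Rankine criterion: $\K=\{\sigma:\ -k_c\,{\rm Id}\le\sigma\le k_t\,{\rm Id}\}$, with $k_c,k_t>0$ and any $n\ge2$.
\item[(iii)] Ellipsoids: $n=3$ and $\K=\{\sigma:\ (1+\kappa)|\sigma|^2-\kappa(\tr\sigma)^2\le Y^2\}$, with $Y>0$ and $0\le\kappa<(\sqrt{17}-1)/8$.
\end{itemize}
\end{proposition}

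\begin{proof}
Hypothesis $(H_2)$ is clear. In each case $\K$ is isotropic, so that $q_*$ is constant. Averaging an optimal stress in \eqref{eq:qstar} over the orthogonal maps which fix $\nu$, we find $\ell\in\R$ such that $-q_*\nu\otimes\nu-\ell({\rm Id}-\nu\otimes\nu)\in\K$. It suffices to show that $\tau:=-\ell({\rm Id}-\nu\otimes\nu)$ is interior to $\K$ for one such $\ell$. In case (ii) we have $q_*=k_c$ and we take $\ell=0$.

In case (i), call a triple admissible if the deviatoric part of the corresponding diagonal matrix lies in $K_D$. Admissibility is preserved by convex combinations, permutations, change of sign, and addition of multiples of $(1,1,1)$. Since $(-q_*,-\ell,0)$ is admissible, so are $(0,\ell-q_*,-q_*)$ and $(-q_*,\ell-q_*,0)$, and hence $(-q_*,-q_*/2,0)$. We may thus take $\ell=q_*/2$. Averaging the last triple with $(-q_*,0,-q_*/2)$ and adding $\frac{q_*}4(1,1,1)$, we see that $(-3q_*/4,0,0)$ is admissible. Therefore $\frac32\tau\in\K$, and $\tau$ is an interior point.

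In case (iii), the quadratic form takes the value $q^2-4\kappa q\ell+2(1-\kappa)\ell^2$ at ${\rm diag}(-q,-\ell,-\ell)$. Minimizing in $\ell$ gives $\ell=\kappa q_*/(1-\kappa)$ and $Y^2=q_*^2\big(1-\frac{2\kappa^2}{1-\kappa}\big)$. The value at $\tau$ is $\frac{2\kappa^2}{1-\kappa}q_*^2$, which is less than $Y^2$ exactly when $4\kappa^2+\kappa-1<0$.
\end{proof}

Under $(H_3)$, compactness and convexity provide a constant $\theta>0$ such that
\begin{equation}\label{eq:theta}
\tau(x)-s\,\nu(x)\otimes\nu(x)\in\K\qquad\text{for all }x\in\partial\Om\text{ and }-\theta\le s\le q_*(x).
\end{equation}
We define
$$\psi(x,r):=q_*(x)r^++\theta r^-=\max\{sr:\ -\theta\le s\le q_*(x)\}.$$
This function is subadditive in $r$, and $C^{-1}|r|\le\psi(x,r)\le C|r|$.

\subsection{Two trace inequalities}
Let $\phi\in C^1(\partial\Om)$, let $\tau'$ stand for either $\tau$ or $0$, and consider the column field $S:=(\tau'-\phi\,\nu\otimes\nu)\circ\Pi$. Since $\nabla d\cdot\nabla(\phi\circ\Pi)=0$ and $D^2d\,\nabla d=0$, we have
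\begin{equation}\label{eq:divS}
\Div S=\Div(\tau'\circ\Pi)-(\phi\circ\Pi)(\tr D^2d)\nabla d ,
\end{equation}
and no derivative of $\phi$ appears. For $0<h\le h_0$ and $w\in BD(\Om)$, formula \eqref{eq:green} applied to $\zeta_hS$ reads
\begin{equation}\label{eq:column}
-\int_{\partial\Om}\phi\,w\cdot\nu\dH=\int_\Om\zeta_hS:dEw+\int_\Om\zeta_h\,w\cdot\Div S\,dx+\frac1h\int_\Om\zeta'(d/h)\,\big((\phi\nu)\circ\Pi\big)\cdot w\,dx .
\end{equation}

In the first inequality it is essential that the constant in front of the dissipation equals $1$, as in the trace inequality of \cite{AG} for $BV$ functions.

\begin{lemma}\label{lem:sharp}
Assume $(H_1)$--$(H_3)$. There is a constant $C$ such that, for all $w\in BD(\Om)$ and $0<h\le h_0$,
$$\int_{\partial\Om}\psi(x,-w\cdot\nu)\dH\le H(Ew)(\Om_{2h})+\frac Ch\|w\|_{L^1(\Om)} .$$
\end{lemma}

\begin{proof}
Take $\tau'=\tau$ and $-\theta\le\phi\le q_*$ in \eqref{eq:column}. By \eqref{eq:theta} and since $0\in\K$, the field $\zeta_hS$ takes its values in $\K$. It vanishes in $\Om\setminus\Om_{2h}$, so the first term on the right is at most $H(Ew)(\Om_{2h})$. By \eqref{eq:divS}, the other two are bounded by $Ch^{-1}\|w\|_{L^1(\Om)}$, with $C$ independent of $\phi$. As $q_*$ is continuous, every Borel function with values in $[-\theta,q_*]$ is an a.e.\ limit of such functions $\phi$. We conclude by taking the supremum over $\phi$.
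\end{proof}

The second inequality will be applied to second differences in time of the displacement.

\begin{lemma}\label{lem:zyg}
Assume $(H_1)$, and let $0<h\le h_0$. Suppose that $w\in BD(\Om)$ satisfies
$$Ew=h^{-1}\eta+m,\qquad w=h(\Div\xi+F)\qquad\text{in }\mathcal D'(\Om),$$
where $\eta,\xi\in L^\infty(\Om;\Ms)$ are bounded by $\Lambda$, $m\in\mathcal M(\Om;\Ms)$ and $F\in L^1(\Om;\R^n)$. Then, for all $\phi\in L^\infty(\partial\Om)$,
$$\Big|\int_{\partial\Om}\phi\,w\cdot\nu\dH\Big|\le C\Lambda\|\phi\|_{L^1(\partial\Om)}+C\|\phi\|_\infty\Big(|m|(\Om_{3h})+\int_{\Om_{3h}}(|F|+|w|)\,dx\Big),$$
where $C$ depends only on $\Om$.
\end{lemma}

\begin{proof}
By bounded a.e.\ approximation we may assume that $\phi\in C^1(\partial\Om)$. We use \eqref{eq:column} with $\tau'=0$. The first two terms on the right obey the required bound by \eqref{eq:layer} and \eqref{eq:divS}. For the third one we must estimate $w$ in the shell $\{h<d<2h\}$.

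We average the slicing identity for $BD$ functions (see \cite{ACDM}). If $w$ is smooth, then
$$y\cdot\big(w(x+hy)-w(x)\big)=h\int_0^1Ew(x+shy)\,y\cdot y\,ds .$$
Let $\chi\in C_c^\infty(B_1)$ be radial with $\int\chi(y)\,y\otimes y\,dy={\rm Id}$. Multiplying by $\chi(y)y$ and integrating in $y$, we get
$$\Big|w(x)-\int_{B_1}\chi(y)(y\otimes y)\,w(x+hy)\,dy\Big|\le Ch\,(G_h*|Ew|)(x),$$
where $G(y):=|y|^{1-n}{\bf 1}_{B_1}(y)$ is integrable and $G_h:=h^{-n}G(\cdot/h)$. By mollification, this holds for $w\in BD(\Om)$ at a.e.\ $x$ with $d(x)>h$. We insert $w=h(\Div\xi+F)$ in the integral and integrate by parts the term containing $\xi$. This yields
$$|w|\le C\Lambda+Ch\,G_h*(|m|+|F|)\qquad\text{a.e.\ in }\{h<d<2h\}.$$
The balls of radius $h$ centered in the shell are contained in $\Om_{3h}$. Hence, by \eqref{eq:layer},
$$\frac1h\int_{\{h<d<2h\}}|\phi\circ\Pi|\,|w|\,dx\le C\Lambda\|\phi\|_{L^1(\partial\Om)}+C\|\phi\|_\infty\Big(|m|(\Om_{3h})+\int_{\Om_{3h}}|F|\,dx\Big),$$
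which is the desired estimate of the third term.
\end{proof}

\section{Dynamic unilateral contact}\label{sec:dyn}

\subsection{The model with viscosity and compliance}
We complete the list of hypotheses.

\medskip
\noindent $(H_4)$ {\bf Hooke's law.} The linear map $\A:\Ms\to\Ms$ is symmetric and positive definite. We set $Q(\xi):=\frac12\A\xi:\xi$ and $\Q(e):=\int_\Om Q(e)\,dx$.

\medskip
\noindent $(H_5)$ {\bf The data.} We are given $f\in L^2_{\rm loc}([0,\infty);L^2(\Om;\R^n))$, $b\in L^1(\Gamma)$, $u_0\in BD(\Om)\cap L^2(\Om)$, $v_0\in L^2(\Om;\R^n)$, $e_0\in L^2(\Om;\Ms)$ and $p_0\in\mathcal M(\Om;\Ms)$ such that
$$Eu_0=e_0+p_0\ \text{ in }\Om,\qquad \A e_0\in\K\ \text{ a.e.\ in }\Om,\qquad u_0\cdot\nu\le b\ \text{ a.e.\ on }\Gamma .$$
The initial energy is $\En_0:=\frac12\|v_0\|_{L^2}^2+\Q(e_0)$.

\medskip
Let $0<\eps<1$. We add the viscous stress $\eps E\dot u$, and we place between the body and the obstacle a spring of stiffness $1/\eps$ in series with a slider of threshold $q_*$. With a velocity $v_\eps\in L^2_{\rm loc}([0,\infty);H^1(\Om;\R^n))$ we thus associate $u_\eps(t):=u_0+\int_0^tv_\eps\,ds$ and, on $\Gamma$,
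\begin{equation}\label{eq:law}
\gamma_\eps:=b-u_\eps\cdot\nu,\qquad z_\eps(t):=\max_{0\le s\le t}\big(\gamma_\eps(s)+\eps q_*\big)^-,\qquad g_\eps:=\gamma_\eps+z_\eps,\qquad q_\eps:=\frac{g_\eps^-}\eps .
\end{equation}
The definition of $z_\eps$ is Skorokhod's reflection formula. At a.e.\ point of $\Gamma$ these functions are locally absolutely continuous in time, $z_\eps(0)=q_\eps(0)=0$, and
\begin{equation}\label{eq:lawprop}
g_\eps\ge-\eps q_*,\qquad 0\le q_\eps\le q_*,\qquad q_\eps g_\eps=-\eps q_\eps^2,\qquad \dot z_\eps\ge0,\qquad (q_*-q_\eps)\dot z_\eps=0 .
\end{equation}

\begin{lemma}\label{lem:approx}
Assume $(H_1)$--$(H_5)$. There is a unique pair $(v_\eps,e_\eps)$ with $v_\eps(0)=v_0$, $e_\eps(0)=e_0$ and
$$v_\eps\in L^2(0,T;H^1(\Om))\cap H^1(0,T;H^1(\Om)'),\qquad e_\eps\in H^1(0,T;L^2(\Om))\qquad\text{for all }T>0,$$
such that $\sigma_\eps:=\A e_\eps$ and $p_\eps:=Eu_\eps-e_\eps$ satisfy
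\begin{equation}\label{eq:floweps}
\sigma_\eps\in\K,\qquad H(\dot p_\eps)=\sigma_\eps:\dot p_\eps\qquad\text{a.e.\ in }(0,\infty)\times\Om
\end{equation}
and, for a.e.\ $t$ and all $\varphi\in H^1(\Om;\R^n)$,
\begin{equation}\label{eq:motioneps}
\langle\dot v_\eps,\varphi\rangle+\int_\Om(\sigma_\eps+\eps Ev_\eps):E\varphi\,dx+\int_\Gamma q_\eps\,\varphi\cdot\nu\dH=\int_\Om f\cdot\varphi\,dx .
\end{equation}
Let $\En_\eps(t):=\frac12\|v_\eps(t)\|_{L^2}^2+\Q(e_\eps(t))$, and let $\mu_\eps$ be the measure on $[0,\infty)\times\overline\Om$ which is the sum of $H(\dot p_\eps)\,dx\,dt$ in $\Om$ and of $q_*\dot z_\eps\dH dt$ on $\Gamma$. Then, for all $t\ge0$,
\begin{equation}\label{eq:energyeps}
\En_\eps(t)+\frac\eps2\|q_\eps(t)\|_{L^2(\Gamma)}^2+\eps\int_0^t\|Ev_\eps\|_{L^2}^2\,ds+\mu_\eps([0,t]\times\overline\Om)=\En_0+\int_0^t\!\!\int_\Om f\cdot v_\eps\,dx\,ds .
\end{equation}
\end{lemma}

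\begin{proof}
Fix $T>0$ and $w\in X:=L^2(0,T;H^1(\Om;\R^n))$. With $w$ in place of $v_\eps$, condition \eqref{eq:floweps} is the inclusion $\A^{-1}\dot\sigma+N_\K(\sigma)\ni Ew$, where $N_\K$ is the normal cone. It has a unique solution $\sigma[w]\in H^1(0,T;L^2(\Om))$ starting from $\A e_0$, see \cite[Theorem 3.6]{Br}. Let $q[w]$ be given by \eqref{eq:law}. By monotonicity of $N_\K$, the explicit formulas \eqref{eq:law} and the trace theorem,
$$\|\sigma[w_1](t)-\sigma[w_2](t)\|_{L^2(\Om)}+\|q[w_1](t)-q[w_2](t)\|_{L^2(\Gamma)}\le C_\eps\int_0^t\|w_1-w_2\|_{H^1}\,ds .$$
By Korn's inequality, \eqref{eq:motioneps} with $\sigma[w]$ and $q[w]$ as data is a linear parabolic equation. Its solution $v[w]$ with initial value $v_0$ satisfies
$$\|v[w_1]-v[w_2]\|_{L^2(0,t;H^1)}^2\le C_{\eps,T}\int_0^t\|w_1-w_2\|_{L^2(0,s;H^1)}^2\,ds\qquad\text{for }t\le T .$$
An iterate of $w\mapsto v[w]$ is therefore a contraction of $X$, which gives existence and uniqueness. To get \eqref{eq:energyeps}, take $\varphi=v_\eps(t)$ and observe that
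$$\sigma_\eps:Ev_\eps=\partial_tQ(e_\eps)+H(\dot p_\eps),\qquad q_\eps\,v_\eps\cdot\nu=-q_\eps\dot g_\eps+q_\eps\dot z_\eps=\frac\eps2\partial_t(q_\eps^2)+q_*\dot z_\eps .\qedhere$$
\end{proof}

\subsection{Derivation of the Signorini conditions}
Impacts create velocity jumps, so we cannot expect $\ddot u$ and $\dot e$ to be functions. We therefore define the product of the stress and the plastic strain rate as the distribution
$$[\sigma:\dot p]:=-\partial_t\Big(\frac12|\dot u|^2+Q(e)\Big)+\Div(\sigma\dot u)+f\cdot\dot u\qquad\text{in }\mathcal D'((0,\infty)\times\Om).$$
It equals $\sigma:\dot p$ for smooth fields such that $\ddot u-\Div\sigma=f$, $Eu=e+p$ and $\sigma=\A e$.

\begin{theorem}\label{thm:main}
Assume $(H_1)$--$(H_5)$. There exists $(u,e,p,q,z)$, defined for $t\in[0,\infty)$, with the following regularity for every $T>0$:
\begin{itemize}
\item $u\in W^{1,\infty}(0,T;L^2(\Om))$, $\sup_{t\le T}\|u(t)\|_{BD(\Om)}<\infty$ and $u\cdot\nu\in C([0,T];L^1(\partial\Om))$;
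\item $\dot u$ is weakly continuous and $e$ is weakly right-continuous with values in $L^2(\Om)$;
\item $\dot p\in\mathcal M((0,T]\times\Om;\Ms)$ and $p(t)=p_0+\dot p((0,t]\times\cdot\,)$;
\item $q\in L^\infty((0,\infty)\times\Gamma)$, and $z:[0,\infty)\to L^1(\Gamma)$ is nondecreasing;
\end{itemize}
and satisfying, with $\sigma:=\A e$ and $g:=b-u\cdot\nu+z$:
\begin{enumerate}
\item The initial conditions: $(u,\dot u,e,p,z)(0)=(u_0,v_0,e_0,p_0,0)$. Moreover, as $t\to0$, $(\dot u(t),e(t))\to(v_0,e_0)$ strongly in $L^2(\Om)$ and $z(t)\to0$ in $L^1(\Gamma)$.
\item The additive decomposition and the stress constraint: for all $t\ge0$,
$$Eu(t)=e(t)+p(t)\ \text{ in }\Om,\qquad\sigma(t)\in\K\ \text{ a.e.\ in }\Om .$$
\item The equation of motion with its boundary tractions: for all $0\le s\le t$ and $\varphi\in H^1(\Om;\R^n)$,
\begin{equation}\label{eq:motion}
\int_\Om(\dot u(t)-\dot u(s))\cdot\varphi\,dx+\int_s^t\Big(\int_\Om(\sigma:E\varphi-f\cdot\varphi)\,dx+\int_\Gamma q\,\varphi\cdot\nu\dH\Big)dr=0 .
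\end{equation}
\item The Signorini conditions:
$$0\le q\le q_*,\qquad g\ge0,\qquad qg=0\qquad\text{a.e.\ on }(0,\infty)\times\Gamma .$$
\item The flow rule in the bulk: $H(\dot p)=[\sigma:\dot p]$ in $\mathcal D'((0,\infty)\times\Om)$.
\item The flow rule on the boundary: for all $t>0$,
\begin{gather}
z(t)=\sup\big\{(u(s)\cdot\nu-b)^+:\ s\in\mathbb Q\cap[0,t]\big\}\quad\text{a.e.\ on }\Gamma,\label{eq:z}\\
\liminf_{a\to0^+}\int_0^t\!\!\int_\Gamma(q_*-q)\,\frac{\delta_az}a\dH ds=0 .\label{eq:bflow}
\end{gather}
\item The energy balance: for a.e.\ $t>0$,
$$\frac12\|\dot u(t)\|_{L^2}^2+\Q(e(t))+H(\dot p)((0,t]\times\Om)+\int_\Gamma q_*z(t)\dH=\En_0+\int_0^t\!\!\int_\Om f\cdot\dot u\,dx\,ds .$$
\end{enumerate}
More precisely, every sequence $\eps\to0$ has a subsequence along which, for one such solution and all $T>0$,
$$\begin{cases}
(v_\eps,e_\eps)\to(\dot u,e)&\text{strongly in }L^2((0,T)\times\Om),\\
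g_\eps\to g&\text{strongly in }L^1((0,T)\times\Gamma),\\
q_\eps\rightharpoonup q&\text{weakly* in }L^\infty((0,T)\times\Gamma).
\end{cases}$$
\end{theorem}

\begin{remark}
Formula \eqref{eq:z} says that the body is crushed by the least amount which prevents penetration. Formula \eqref{eq:bflow} expresses the last condition of \eqref{eq:relaxed}; by Fatou's lemma, it implies that $(q_*-q)\partial_tz=0$ a.e., where $\partial_tz$ is the pointwise derivative. Since $\frac1a\int_0^t\delta_az\,ds\ge z(t)-z(a)$, it also implies that $z(t,x)=0$ at a.e.\ $x\in\Gamma$ such that $\|q(\cdot,x)\|_{L^\infty(0,t)}<q_*(x)$. At these points the unrelaxed conditions hold up to time $t$.
\end{remark}

\begin{remark}\label{rem:soft}
The maximality of $q_*$ is not used in the proof. For an \emph{arbitrary} set $\K$ as in $(H_2)$, the theorem therefore remains true if $q_*$ is replaced by a constant $q_c>0$ such that $-q_c\,\nu\otimes\nu\in\K$ on $\partial\Om$, with $\tau=0$. In this case $z$ is the indentation of a rigid-plastic foundation with yield pressure $q_c$.
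\end{remark}

The rest of the paper is devoted to the proof of Theorem \ref{thm:main}. Hypotheses $(H_1)$--$(H_5)$ are in force. Constants $C$ may depend on the data and on the bounded time interval under consideration, but not on $\eps$, $h$ or $a$.

\subsection{Weak compactness and behavior of the traces}
By \eqref{eq:energyeps} and Gronwall's lemma, for every $T>0$,
\begin{equation}\label{eq:bounds}
\sup_{t\le T}\|v_\eps(t)\|_{L^2}^2+\eps\int_0^T\|Ev_\eps\|_{L^2}^2\,dt+\mu_\eps([0,T]\times\overline\Om)\le C .
\end{equation}
In addition, $e_\eps$ and $q_\eps$ are uniformly bounded, and $|\dot p_\eps|\le C\mu_\eps$. Thus, on $[0,T]$, the functions $u_\eps$ are bounded in $BD(\Om)$ and equi-Lipschitz in $L^2(\Om)$. By \eqref{eq:motioneps}, $\dot v_\eps$ is bounded in $L^2(0,T;H^1(\Om)')$. Using the Ascoli--Arzel\`a theorem and a diagonal argument, we extract a subsequence such that
$$\begin{cases}
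u_\eps\to u&\text{in }C([0,T];L^1(\Om))\text{ for all }T>0,\\
v_\eps(t)\rightharpoonup v(t)&\text{weakly in }L^2(\Om)\text{ for all }t\ge0,\\
q_\eps\rightharpoonup q&\text{weakly* in }L^\infty((0,\infty)\times\Gamma),\\
\dot p_\eps\rightharpoonup P&\text{locally weakly* as measures on }[0,\infty)\times\Om,\\
\mu_\eps\rightharpoonup\mu&\text{locally weakly* as measures on }[0,\infty)\times\overline\Om .
\end{cases}$$
Here $v=\dot u$ is weakly continuous, $u(0)=u_0$, $v(0)=v_0$ and $0\le q\le q_*$. Reshetnyak's theorem gives
\begin{equation}\label{eq:HP}
H(P)\le\mu\qquad\text{on }[0,\infty)\times\Om .
\end{equation}
We say that $t>0$ is \emph{regular} if $\mu(\{t\}\times\overline\Om)=0$. All but countably many times are regular. For $t\ge0$ we define
$$p(t):=p_0+P([0,t]\times\cdot\,),\qquad e(t):=Eu(t)-p(t),\qquad\sigma(t):=\A e(t).$$
If $t$ is regular, then $p_\eps(t)\rightharpoonup p(t)$ weakly* in $\mathcal M(\Om;\Ms)$. Consequently $e_\eps(t)\rightharpoonup e(t)$ weakly in $L^2(\Om)$, and $\sigma(t)\in\K$ a.e. Since $e$ is right-continuous with values in $\mathcal D'(\Om)$, the stress constraint holds for all $t\ge0$, and $e$ is weakly right-continuous in $L^2(\Om)$. Passing to the limit in \eqref{eq:motioneps} we obtain \eqref{eq:motion}. This proves items (2) and (3). Note that we do not know yet that $e(0)=e_0$.

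The dissipation which concentrates on the boundary is described by the measure
$$\lambda(B):=\mu(B\times\partial\Om),\qquad B\subset[0,\infty)\text{ Borel}.$$
On the other hand, the open layers $\Om_h$ decrease to the empty set, so that
$$\omega_T(h):=\mu([0,T]\times\Om_h)\to0\qquad\text{as }h\to0 .$$
We set $\gamma:=b-u\cdot\nu$ on $\Gamma$, and we first study its regularity in time.

\begin{lemma}\label{lem:gamma}
We have $u\cdot\nu\in C([0,\infty);L^1(\partial\Om))$. Moreover, for every $t>0$,
$$Z(a,t):=\frac1a\int_a^t\!\!\int_\Gamma q\,\Delta_a\gamma\dH ds\to0\qquad\text{as }a\to0^+ .$$
\end{lemma}

\begin{proof}
For $0\le s\le t\le T$, the measure $E(u(t)-u(s))$ is the sum of $P((s,t]\times\cdot\,)$ and of a function bounded by $C$. By Lemma \ref{lem:sharp} and \eqref{eq:HP},
$$\|(u(t)-u(s))\cdot\nu\|_{L^1(\partial\Om)}\le C\big(\omega_T(2h)+h+h^{-1}(t-s)\big)\qquad\text{for all }h\le h_0 ,$$
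which proves the continuity.

Let now $a<\min\{h_0,t\}$, $T:=t+1$, and $w_a(s):=a^{-1}\Delta_au(s)$ for $s\in[a,t]$. Then $\|w_a(s)\|_{L^2}\le C$ and
$$Ew_a(s)=a^{-1}\Delta_ae(s)+m(s),\qquad |m(s)|\le a^{-1}|P|((s-a,s+a]\times\cdot\,).$$
Since $\Delta_au(s)=\int_0^a(v(s+r)-v(s-r))\,dr$, equation \eqref{eq:motion} gives $w_a(s)=a(\Div\xi(s)+F(s))$, where
$$(\xi,F)(s):=\int_{-a}^a\frac{a-|r|}{a^2}\,(\sigma,f)(s+r)\,dr .$$
The fields $\Delta_ae(s)$ and $\xi(s)$ are uniformly bounded because $\K$ is compact. We apply Lemma \ref{lem:zyg} with $h=a$, integrate in $s$, and use the Cauchy--Schwarz inequality for $F$ and $w_a$. For every $\phi\in L^\infty((0,t)\times\Gamma)$ we get
\begin{equation}\label{eq:second}
\Big|\frac1a\int_a^t\!\!\int_\Gamma\phi\,\Delta_a\gamma\dH ds\Big|\le C\|\phi\|_{L^1((0,t)\times\Gamma)}+C\|\phi\|_\infty\big(\omega_T(3a)+\sqrt a\big).
\end{equation}
By truncation and mollification in time, we can find $\tilde q\in C_c^\infty((0,t);L^\infty(\Gamma))$ as close to $q$ as we wish in $L^1((0,t)\times\Gamma)$. For small $a$, the difference $\Delta_a$ can be moved from $\gamma$ to $\tilde q$, so that $\frac1a\int_a^t\int_\Gamma\tilde q\,\Delta_a\gamma=O(a)$. Taking $\phi=q-\tilde q$ in \eqref{eq:second}, we conclude that $\limsup_{a\to0}|Z(a,t)|\le C\|q-\tilde q\|_{L^1}$, which is arbitrarily small.
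\end{proof}

The contribution of the boundary layer to the gap is
$$\rho_\eps:=g_\eps-\gamma=-(u_\eps-u)\cdot\nu+z_\eps .$$
It is defined for every time as an element of $L^1(\Gamma)$, and $\rho_\eps(0)=0$. Its increments are controlled by $\lambda$.

\begin{lemma}\label{lem:rho}
For all $0\le\alpha\le\beta$ we have $\sup_\eps\sup_{t\le\beta}\|\rho_\eps(t)\|_{L^1(\Gamma)}<\infty$ and
$$\limsup_{\eps\to0}\ \sup_{\alpha\le s\le t\le\beta}\ \int_\Gamma\psi\big(x,\rho_\eps(t)-\rho_\eps(s)\big)\dH\le\lambda([\alpha,\beta]).$$
\end{lemma}

\begin{proof}
Let $w:=(u_\eps-u)(t)-(u_\eps-u)(s)$. By subadditivity,
$$\psi\big(x,\rho_\eps(t)-\rho_\eps(s)\big)\le\psi(x,-w\cdot\nu)+q_*\big(z_\eps(t)-z_\eps(s)\big).$$
The measure $Ew$ is the sum of $\int_s^t\dot p_\eps\,dr$, of $-P((s,t]\times\cdot\,)$ and of a function bounded by $C$. Lemma \ref{lem:sharp} then gives
\begin{multline*}
\int_\Gamma\psi\big(x,\rho_\eps(t)-\rho_\eps(s)\big)\dH\\
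\le\mu_\eps\big([\alpha,\beta]\times\overline{\Om_{2h}}\big)+C\big(\omega_\beta(2h)+h\big)+\frac Ch\|u_\eps-u\|_{C([0,\beta];L^1(\Om))} .
\end{multline*}
The choice $h=h_0$, $s=\alpha=0$ yields the uniform bound. For the second claim, we let $\eps\to0$, using that $[\alpha,\beta]\times\overline{\Om_{2h}}$ is compact, and then $h\to0$.
\end{proof}

\subsection{Flow rule}
Let us write
$$\En(t):=\frac12\|v(t)\|_{L^2}^2+\Q(e(t)),\qquad W(t):=\En_0+\int_0^t\!\!\int_\Om f\cdot v\,dx\,ds .$$
If $t$ is regular, \eqref{eq:energyeps} implies that
\begin{equation}\label{eq:upper}
\limsup_{\eps\to0}\Big(\En_\eps(t)+\eps\int_0^t\|Ev_\eps\|_{L^2}^2\,ds\Big)+\mu([0,t]\times\Om)+\lambda([0,t])\le W(t).
\end{equation}
The opposite inequality involves the work of the limit pressure. As $\dot\gamma$ is not known to be a function, we define this work through forward differences:
$$I(a,t):=\frac1a\int_0^t\!\!\int_\Gamma q\,\delta_a\gamma\dH ds,\qquad J(t):=\liminf_{a\to0^+}I(a,t).$$

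\begin{lemma}\label{lem:lower}
For a.e.\ $t>0$,
\begin{equation}\label{eq:lower}
\En(t)+H(P)([0,t]\times\Om)\ge W(t)+\Q(e(0)-e_0)+J(t).
\end{equation}
\end{lemma}

\begin{proof}
In this proof a superscript $h$ denotes the time average $w^h(s):=\frac1h\int_s^{s+h}w\,dr$. For $s\ge0$, the function $v^h(s)=\delta_hu(s)/h$ belongs to $BD(\Om)\cap L^2(\Om)$, and $Ev^h=(\delta_he+\delta_hp)/h$. Moreover $\sigma^h(s)\in\K$ a.e., and \eqref{eq:motion} shows that
$$\Div\sigma^h=\frac{\delta_hv}h-f^h\ \text{ in }\Om,\qquad\sigma^h\nu=-{\bf 1}_\Gamma\,q^h\nu\ \text{ on }\partial\Om .$$
The map $(v^h,e^h)$ is locally Lipschitz in $L^2(\Om)$, with derivative $(\delta_hv,\delta_he)/h$. Setting $\mathcal F_h:=\frac12\|v^h\|_{L^2}^2+\Q(e^h)$, we deduce from Proposition \ref{prop:convex} that, for a.e.\ $s$,
$$\frac{d\mathcal F_h}{ds}+\frac1hH(\delta_hp)(\Om)\ge\int_\Om f^h\cdot v^h\,dx+\frac1h\int_\Gamma q^h\,\delta_h\gamma\dH .$$
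By Jensen's inequality, $H(\delta_hp(s))(\Om)\le H(P)((s,s+h]\times\Om)$. Integrating over $(0,t)$, we obtain
\begin{equation}\label{eq:mollified}
\mathcal F_h(t)+H(P)((0,t+h]\times\Om)\ge\mathcal F_h(0)+\int_0^t\!\!\int_\Om f^h\cdot v^h\,dx\,ds+B_h,
\end{equation}
where
$$B_h:=\frac1h\int_0^t\!\!\int_\Gamma q^h\,\delta_h\gamma\dH ds=\frac1{h^2}\int_0^h\!\!\int_a^{t+a}\!\!\int_\Gamma q(r)\big(\gamma(r+h-a)-\gamma(r-a)\big)\dH dr\,da .$$

We split the last increment as
$$\gamma(r+h-a)-\gamma(r-a)=\delta_{h-a}\gamma(r)+\delta_a\gamma(r)-\Delta_a\gamma(r).$$
We replace the interval $(a,t+a)$ by $(0,t)$ in the first two terms and by $(a,t)$ in the third. Each interval is modified by a set of length at most $2h$. The error in $B_h$ is thus bounded by a constant times the modulus of continuity of $\gamma:[0,t+1]\to L^1(\Gamma)$ at scale $h$, which tends to $0$ by Lemma \ref{lem:gamma}. Changing $a$ into $h-a$ in the first term, we get
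$$B_h=\frac1{h^2}\int_0^ha\,\big(2I(a,t)-Z(a,t)\big)\,da+o(1).$$
By Lemma \ref{lem:gamma} again, $\liminf_{h\to0}B_h\ge J(t)$.

Next, $v^h(0)\rightharpoonup v_0$ and $e^h(0)\rightharpoonup e(0)$ weakly in $L^2(\Om)$. The measure $P(\{0\}\times\cdot\,)$ is the bounded function $e_0-e(0)$, and $\A e_0\in\K$ a.e. Therefore
\begin{align*}
\liminf_{h\to0}\mathcal F_h(0)&\ge\En_0+\int_\Om\A e_0:(e(0)-e_0)\,dx+\Q(e(0)-e_0)\\
&\ge\En_0-H(P)(\{0\}\times\Om)+\Q(e(0)-e_0).
\end{align*}
Finally, $(f^h,v^h)\to(f,v)$ in $L^2((0,t)\times\Om)$, and $\mathcal F_h(t)\to\En(t)$ if $t$ is a Lebesgue point of $(v,e)$. For such $t$, \eqref{eq:lower} follows from \eqref{eq:mollified}.
\end{proof}

The contact law now enters through a lower bound on $J$. We keep track of the remainder, which will be used in the next subsection. For $a>0$ and $s\ge0$, define the nonnegative function
$$R_{\eps,a}(s):=q_\eps(s)\,g_\eps(s+a)^++\big(q_*-q_\eps(s)\big)\big(\delta_a\rho_\eps(s)\big)^++\theta\big(\delta_a\rho_\eps(s)\big)^-\qquad\text{on }\Gamma,$$
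and let
$$N(a,t):=\limsup_{\eps\to0}\frac1a\int_0^t\!\!\int_\Gamma R_{\eps,a}\dH ds,\qquad N(t):=\liminf_{a\to0^+}N(a,t).$$

\begin{lemma}\label{lem:work}
For all $t>0$,
\begin{equation}\label{eq:work}
J(t)\ge N(t)-\lambda((0,t]).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:lawprop},
$$q_\eps(s)\,\delta_ag_\eps(s)\ge q_\eps(s)\,g_\eps(s+a)\ge q_\eps(s)\,g_\eps(s+a)^+-\eps q_*^2,$$
while $\psi(x,r)-q_\eps r\ge(q_*-q_\eps)r^++\theta r^-$ for all $r\in\R$. Since $\gamma=g_\eps-\rho_\eps$, it follows that
$$R_{\eps,a}\le q_\eps\,\delta_a\gamma+\psi(x,\delta_a\rho_\eps)+\eps q_*^2 .$$
We integrate over $(0,t)\times\Gamma$ and let $\eps\to0$ with $a$ fixed. The first term on the right tends to $aI(a,t)$, because $\delta_a\gamma$ is integrable and independent of $\eps$. For the second one we use Lemma \ref{lem:rho} and Fatou's lemma, which applies thanks to the uniform bound. We find
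$$aN(a,t)\le aI(a,t)+\int_0^t\lambda([s,s+a])\,ds\le aI(a,t)+a\,\lambda((0,t+a]).$$
It remains to divide by $a$ and to let $a\to0$.
\end{proof}

Combining \eqref{eq:upper}, \eqref{eq:lower} and \eqref{eq:work}, we obtain for a.e.\ $t>0$
\begin{multline*}
\limsup_{\eps\to0}\Big(\En_\eps(t)-\En(t)+\eps\int_0^t\|Ev_\eps\|_{L^2}^2\,ds\Big)+\big(\mu-H(P)\big)([0,t]\times\Om)\\
+\lambda(\{0\})+\Q(e(0)-e_0)+N(t)\le0 .
\end{multline*}
All five terms are nonnegative, the first one by weak lower semicontinuity and the second one by \eqref{eq:HP}. Hence they all vanish, and the three inequalities are equalities. In particular,
\begin{equation}\label{eq:nodefect}
e(0)=e_0,\qquad\lambda(\{0\})=0,\qquad\mu=H(P)\ \text{ on }[0,\infty)\times\Om,
\end{equation}
and, for a.e.\ $t>0$,
\begin{equation}\label{eq:equalities}
N(t)=0,\qquad J(t)=-\lambda([0,t]),\qquad\En(t)+H(P)([0,t]\times\Om)+\lambda([0,t])=W(t).
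\end{equation}

The first identity in \eqref{eq:nodefect} shows that $P$ does not charge $\{0\}\times\Om$. Thus $p(0)=p_0$ and $P=\dot p$. By \eqref{eq:equalities} and weak right-continuity, $\En(t)\le W(t)$ for all $t$. Since $W(t)\to\En_0$, we infer that $(v(t),e(t))\to(v_0,e_0)$ strongly in $L^2(\Om)$ as $t\to0$.

The vanishing of the first term shows that $\sqrt\eps\,Ev_\eps\to0$ in $L^2((0,T)\times\Om)$ for all $T$, and that $\En_\eps(t)\to\En(t)$ for a.e.\ $t$. So $(v_\eps(t),e_\eps(t))$ converges strongly in $L^2(\Om)$ for a.e.\ $t$, and $(v_\eps,e_\eps)\to(v,e)$ in $L^2((0,T)\times\Om)$ by dominated convergence. Given $\varphi\in C_c^\infty((0,\infty)\times\Om)$, we test \eqref{eq:motioneps} with $\varphi v_\eps$ and get
\begin{multline*}
\int\varphi\,d\mu_\eps+\eps\iint\varphi|Ev_\eps|^2\,dx\,dt\\
=\iint\Big[\dot\varphi\Big(\frac12|v_\eps|^2+Q(e_\eps)\Big)-(\sigma_\eps+\eps Ev_\eps):(v_\eps\odot\nabla\varphi)+\varphi f\cdot v_\eps\Big]dx\,dt .
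\end{multline*}
In the limit, the left-hand side gives $\int\varphi\,dH(\dot p)$ by \eqref{eq:nodefect}, and the right-hand side gives $\langle[\sigma:\dot p],\varphi\rangle$. This proves item (5).

\subsection{Contact conditions}
We define $z$ by \eqref{eq:z}, that is, $z(t):=\sup\{\gamma(s)^-:\ s\in\mathbb Q\cap[0,t]\}$. This function is nondecreasing in $t$, and $z(0)=0$ by $(H_5)$. Since $\gamma$ is continuous in $L^1(\Gamma)$,
\begin{equation}\label{eq:zgamma}
z(t)\ge\gamma(s)^-\quad\text{a.e.\ on }\Gamma,\qquad\text{for all }0\le s\le t .
\end{equation}
In particular $g=\gamma+z\ge0$. The next lemma says that the boundary layer produces no corrugation, but only the crushing $z$.

\begin{lemma}\label{lem:identification}
If $t$ is regular, then $z(t)\in L^1(\Gamma)$ and $\rho_\eps(t)\to z(t)$ strongly in $L^1(\Gamma)$.
\end{lemma}

\begin{proof}
By \eqref{eq:equalities} we can fix $T>t$ with $N(T)=0$. Let $0<a<t$. For each $\eps$, averaging over the origin of a grid of step $a$, we find $t_0\in(0,a)$ such that the times $t_k:=t_0+ka$ and the function $\Sigma:=\sum_{t_k<T}R_{\eps,a}(t_k)$ satisfy
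$$\|\Sigma\|_{L^1(\Gamma)}\le\frac1a\int_0^T\!\!\int_\Gamma R_{\eps,a}\dH ds .$$
Let $t_m$ be the last grid point in $[0,t]$, and set
$$D_{\eps,a}:=\Sigma+|\rho_\eps(t_0)|+|\rho_\eps(t)-\rho_\eps(t_m)|+\eps .$$
Lemma \ref{lem:rho}, which allows the times to depend on $\eps$, gives
$$\limsup_{\eps\to0}\|D_{\eps,a}\|_{L^1(\Gamma)}\le N(a,T)+C\lambda([0,a])+C\lambda([t-a,t]).$$
Since $N(T)=\lambda(\{0\})=\lambda(\{t\})=0$, we deduce that
\begin{equation}\label{eq:D}
\liminf_{a\to0^+}\ \limsup_{\eps\to0}\|D_{\eps,a}\|_{L^1(\Gamma)}=0 .
\end{equation}

We first bound $\rho_\eps(t)$ from below. The last term of $R_{\eps,a}$ shows that $\rho_\eps(t_m)\ge\rho_\eps(t_k)-\Sigma/\theta$ for all $k\le m$. Let $r\in[0,t]$. We use this inequality with $k=0$, and with an index $k\le m$ such that $|t_k-r|\le a$. As $\rho_\eps(t_k)\ge-\gamma(t_k)-\eps q_*$ by \eqref{eq:lawprop}, we get
$$\big(\gamma(r)^--\rho_\eps(t)\big)^+\le CD_{\eps,a}+|\gamma(t_k)-\gamma(r)| .$$
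The left-hand side does not depend on $a$. By \eqref{eq:D} and the continuity of $\gamma$, it tends to $0$ in $L^1(\Gamma)$ as $\eps\to0$. The same then holds for $(\tilde z-\rho_\eps(t))^+$, whenever $\tilde z$ is the maximum of finitely many functions $\gamma(r)^-$ with $r\in[0,t]$. By Lemma \ref{lem:rho}, these maxima are uniformly bounded in $L^1(\Gamma)$, and a sequence of them increases to $z(t)$. By monotone convergence, $z(t)\in L^1(\Gamma)$ and $(z(t)-\rho_\eps(t))^+\to0$ in $L^1(\Gamma)$.

For the upper bound, let $k<m$. At the points of $\Gamma$ where $q_\eps(t_k)\le q_*/2$, the second term of $R_{\eps,a}$ gives
$$\rho_\eps(t_{k+1})\le\rho_\eps(t_k)+\frac2{q_*}R_{\eps,a}(t_k).$$
At the other points, the first term of $R_{\eps,a}$ and \eqref{eq:zgamma} give
$$\rho_\eps(t_{k+1})=g_\eps(t_{k+1})-\gamma(t_{k+1})\le z(t)+\frac2{q_*}R_{\eps,a}(t_k).$$
In both cases,
$$\big(\rho_\eps(t_{k+1})-z(t)\big)^+\le\big(\rho_\eps(t_k)-z(t)\big)^++\frac2{q_*}R_{\eps,a}(t_k).$$
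Summing over $k<m$ and using $z(t)\ge0$, we obtain $(\rho_\eps(t)-z(t))^+\le CD_{\eps,a}$. We conclude by \eqref{eq:D}.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. By monotonicity, $z(t)\in L^1(\Gamma)$ for all $t$. Lemmas \ref{lem:rho} and \ref{lem:identification} and dominated convergence show that $g_\eps=\gamma+\rho_\eps\to g$ strongly in $L^1((0,T)\times\Gamma)$ for all $T$. Hence, by \eqref{eq:lawprop},
$$\int_0^T\!\!\int_\Gamma qg\dH dt=\lim_{\eps\to0}\int_0^T\!\!\int_\Gamma q_\eps g_\eps\dH dt=-\lim_{\eps\to0}\eps\int_0^T\!\!\int_\Gamma q_\eps^2\dH dt=0 .$$
As $q$ and $g$ are nonnegative, this proves item (4).

It remains to identify $\lambda$. The same two lemmas give, for regular $t$,
\begin{equation}\label{eq:lambdaz}
\int_\Gamma q_*z(t)\dH=\lim_{\eps\to0}\int_\Gamma\psi(x,\rho_\eps(t))\dH\le\lambda([0,t]).
\end{equation}
Since $\lambda(\{0\})=0$, we see that $z(t)\to0$ in $L^1(\Gamma)$ as $t\to0$, which completes item (1). Next, item (4) implies that $q\,\delta_ag\ge0$ a.e., so that
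$$q\,\delta_a\gamma\ge-q\,\delta_az=-q_*\,\delta_az+(q_*-q)\,\delta_az .$$
We integrate and use $\frac1a\int_0^t\delta_az\,ds\le z(t+a)$. The monotone function $t\mapsto\int_\Gamma q_*z(t)\dH$ is continuous outside a countable set. In view of \eqref{eq:equalities}, we thus have for a.e.\ $t$
$$-\lambda([0,t])=J(t)\ge-\int_\Gamma q_*z(t)\dH+\liminf_{a\to0^+}\int_0^t\!\!\int_\Gamma(q_*-q)\,\frac{\delta_az}a\dH ds .$$
The last term is nonnegative. Comparing with \eqref{eq:lambdaz}, we find that it vanishes and that
$$\lambda([0,t])=\int_\Gamma q_*z(t)\dH\qquad\text{for a.e.\ }t>0 .$$
The first fact is \eqref{eq:bflow} for a.e.\ $t$, and hence for all $t$ by monotonicity; this proves item (6). The second one turns the last identity of \eqref{eq:equalities} into the energy balance of item (7). Theorem \ref{thm:main} is proved. \qed

\end{document}
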